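\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\val}[1]{\langle #1\rangle}

\title[Factorization and the halting problem]{Almost periodic factorization, difference equations and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that no algorithm decides whether a triangular $2\times2$ matrix function with diagonal entries $e_{\pm\lambda}(x)=e^{\pm i\lambda x}$ and an almost periodic polynomial $g$ off the diagonal admits an almost periodic factorization. More precisely, consider pencils $g=g_0+ce_\gamma$ with fixed algebraic exponents and integer coefficients. The sets of integers $c$ for which such a pencil is factorable are exactly the recursively enumerable sets. In our examples either there is a canonical factorization with polynomial factors, or the Toeplitz operator has non-closed range. Hence invertibility, Fredholmness and normal solvability of these operators are undecidable as well. The Bohr-Fourier spectrum of $g$ may have a gap adjacent to zero of length arbitrarily close to $\lambda$, whereas such a gap of length $\lambda$ is known to guarantee factorability.
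\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Convolution equations on a half line or an interval lead to Riemann-Hilbert problems on $\R$. The homogeneous one asks for vector functions $\phi_\pm$, analytic in the upper and lower half plane respectively, such that
\begin{equation}\label{RH}
G\phi_+=\phi_-\quad\text{on }\R.
\end{equation}
This problem, and with it the Toeplitz operator $T_G=P_+G|(H_2^+)^n$ on the Hardy space of the upper half plane, is understood once the $n\times n$ matrix function $G$ has been factored as
\begin{equation}\label{fac}
G=G_-DG_+^{-1},
\end{equation}
with $D$ diagonal and $G_\pm$ analytic and invertible in the respective half planes. For rational $G$, invertible on the extended real line, a factorization always exists and is found by a finite procedure \cite{LS}. We are concerned with the question whether anything of this kind is possible for almost periodic $G$.

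Let $e_\gamma(x)=e^{i\gamma x}$, $\gamma\in\R$, and let $APP$ be the algebra of finite sums $f=\sum\widehat f(\gamma)e_\gamma$, which we call \emph{polynomials}. Its completions in the uniform norm and in the norm $\|f\|_W=\sum|\widehat f(\gamma)|$ are denoted by $AP$ and $APW$. We write $\Omega(f)=\{\gamma\colon\widehat f(\gamma)\ne0\}$ for the Bohr-Fourier spectrum and $M(f)=\widehat f(0)$ for the mean value, also when $f$ is vector or matrix valued. A superscript $\pm$ marks the subalgebra of functions with spectrum in $\pm[0,\infty)$. Representation \eqref{fac} is an \emph{$AP$ factorization} if $G_\pm$ are invertible in $(AP^\pm)^{n\times n}$ and $D=\diag[e_{\mu_1},\dots,e_{\mu_n}]$. It is \emph{canonical} if all the \emph{partial indices} $\mu_j$ are zero. The $APW$ and $APP$ factorizations are defined in the same way.

The central case, which corresponds to a difference equation on an interval of length $\lambda$, is that of the matrix functions
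\begin{equation}\label{tri}
G=\begin{bmatrix}e_{-\lambda}&0\\ g&e_\lambda\end{bmatrix},\qquad \lambda>0,\quad g\in APP.
\end{equation}
Karlovich and Spitkovsky discovered in the 1980s that \eqref{tri} may fail to be $AP$ factorable, already for a trinomial $g$. Since then constructive factorability criteria have been found for many patterns of $\Omega(g)$; see the monograph \cite{BKS} and \cite{BKST,QRS,CDKS,CDS}. The methods include a recursive reduction of $\lambda$ \cite{BKST}, the table method for solving \eqref{RH} \cite{CDS}, and the corona theorem. With the help of the latter, C\^amara, Diogo, Karlovich and Spitkovsky \cite{CDKS} completed the case in which $\Omega(g)$ has a gap of length at least $\lambda$ around zero, and treated shorter gaps under additional conditions. Topological obstructions to factorability were found in \cite{BRS}. A constructive criterion covering all the matrices \eqref{tri} has remained unknown.

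In this paper we prove that there is no such criterion. Say that \eqref{tri} has \emph{algebraic data} if $\lambda$ and the exponents and coefficients of $g$ are algebraic numbers. Such a matrix is a finite object, and all equalities and inequalities between its parameters can be tested exactly. Recall that a set of integers is \emph{recursively enumerable} if some Turing machine lists its elements, and that membership in such a set may be undecidable. Our main result (Theorems~\ref{th:main} and~\ref{th:class}) is that \emph{a set $E\subset\Z$ is recursively enumerable if and only if there is a pencil $g=g_0+ce_\gamma$ with algebraic data such that \eqref{tri} is $AP$ factorable for $c\in E$ and for no other integer $c$.} Thus factorability is undecidable even when $\lambda$, all the exponents, and all the coefficients but one are fixed in advance.

Section~\ref{s:diff} introduces a transformation $\cR$ of the off-diagonal entry, and shows how factorability can be read off from its iterates. In Section~\ref{s:aut} a Turing machine is rewritten as a finite system of additive rules. Section~\ref{s:self} contains the main construction: a polynomial $g$ on which each application of $\cR$ performs one step of these rules and also reproduces the terms that encode them. The main difficulty is to do so with finitely many exponents while excluding all unwanted relations between them.

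Section~\ref{s:cor} goes in the opposite direction. We show there that a non-canonical factorization of \eqref{tri} always comes from a polynomial solution of \eqref{RH}. It follows that factorability, when it holds, can be confirmed by a finite computation. The consequences are collected in Section~\ref{s:appl}.

Storing a tape in the digits of a real number is a familiar device \cite{Moore}, and self-reproduction from one scale to the next is used in the theory of tilings \cite{DRS}. Undecidability of a spectral property is known for many-body Hamiltonians \cite{CPW}. No results of these papers are used below.

\section{Difference equations and factorization}\label{s:diff}

Let $J=[0,\lambda)$. Functions on $J$ are always extended by zero. Put
\[
(V_\gamma\varphi)(x)=\varphi(x-\gamma)\quad(x\in J),\qquad A(g)=\sum_\gamma\widehat g(\gamma)V_\gamma\quad(g\in APP).
\]
These operators act on $L_2(J)$, and also on the space $\cF$ of finitely supported functions on $J$. If $\cF$ is identified with the space of polynomials with spectrum in $J$, then $A(g)\varphi=P_J(g\varphi)$, where $P_J$ deletes the terms with exponents outside $J$. We need the following form of the well known connection between $A(g)$ and \eqref{tri}; compare \cite[Section 1.7]{BKS}.

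\begin{lem}\label{l:link}
Let $G$ be given by \eqref{tri}.
\begin{itemize}
\item[(i)] If $A(g)$ maps $\cF$ onto itself, then $G$ admits a canonical $APP$ factorization.
\item[(ii)] If the range of $A(g)$ in $L_2(J)$ is not closed, then the range of $T_G$ is not closed, and $G$ admits no $AP$ factorization.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $u_1\in e_\lambda+\cF$ and $u_2\in\cF$ with $P_J(gu_1)=0$ and $P_J(gu_2)=1$. Then $gu_j=y_j-e_\lambda z_j$ with $y_j\in APP^-$, $z_j\in APP^+$, $M(y_1)=0$ and $M(y_2)=1$. Set
\[
G_+=\begin{bmatrix}u_1&u_2\\ z_1&z_2\end{bmatrix},\qquad
G_-=GG_+=\begin{bmatrix}e_{-\lambda}u_1&e_{-\lambda}u_2\\ y_1&y_2\end{bmatrix}.
\]
Then $G_\pm\in(APP^\pm)^{2\times2}$ and $M(G_-)=I$. The function $\det G_+=\det G_-$ lies in $APP^+\cap APP^-$, so it is the constant $\det M(G_-)=1$.

(ii) The Fourier transform identifies $H_2^+$ with $L_2(0,\infty)$, and multiplication by $e_\gamma$ with the shift by $\gamma$. The first component of $T_G(\varphi_1,\varphi_2)$ vanishes if and only if $\varphi_1\in L_2(J)$. The second component then equals $A(g)\varphi_1$ on $J$, and can be made zero off $J$ by the choice of $\varphi_2$. So the range of $T_G$ meets the closed subspace $\{0\}\oplus L_2(J)$ in $\{0\}\oplus A(g)L_2(J)$, and therefore is not closed. On the other hand, an $AP$ factorization would give $T_G=T_{G_-}T_DT_{G_+^{-1}}$, where the outer operators are invertible and $T_D$ is a partial isometry. Such a product has closed range.
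\end{proof}

In the rest of this section
\begin{equation}\label{lam}
0<\beta<1,\qquad \lambda=\frac1{1-\beta}=1+\beta\lambda,
\end{equation}
and the off-diagonal entry has the form
\begin{equation}\label{form}
g=1-be_{-1}-f,\qquad b\in\C,\quad f\in APP,\quad\Omega(f)\subset(0,\infty).
\end{equation}
Expand formally $1+f+f^2+\cdots=\sum_s r_se_s$. Let $\Sigma(f)$ be the finite set of those $s<\lambda$ which are sums of elements of $\Omega(f)$, with repetitions and the empty sum allowed. Define
\begin{equation}\label{R}
\cR g=1-b\sum_{|s-1|<\beta\lambda}r_s\,e_{(s-1)/\beta}.
\end{equation}
This is a rescaled operator version of the reduction step of \cite{BKST}. It is also akin to Rauzy induction \cite{Rauzy}.

Since $V_\gamma V_{\gamma'}=V_{\gamma+\gamma'}$ for $\gamma,\gamma'\ge0$, and $V_\gamma=0$ for $\gamma\ge\lambda$, the operator $I-A(f)$ has the inverse
\[
U=\sum_{s\in\Sigma(f)}r_sV_s,
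\]
both on $\cF$ and on $L_2(J)$.

\begin{lem}\label{l:red}
Let $J'=[0,\beta\lambda)$. Then $A(g)U=I-Y$, where all functions in the range of $Y$ are supported in $J'$. The change of variable $x=\beta x'$ turns the restriction of $I-Y$ to functions supported in $J'$ into $A(\cR g)$.
\end{lem}

\begin{proof}
We have $Y=bV_{-1}U$, and for $x\in J$ the point $x+1$ lies in $J$ exactly when $x\in J'$. If $h$ is supported in $J'$ and $x\in J'$, then $(Yh)(x)=b\sum_s r_sh(x-(s-1))$. Only the terms with $|s-1|<\beta\lambda$ contribute to this sum.
\end{proof}

\begin{thm}\label{th:dich}
Let $g_n=1-b_ne_{-1}-f_n$, $n\ge1$, be polynomials of the form \eqref{form} such that $g_{n+1}=\cR g_n$.
\begin{itemize}
\item[(i)] If $b_n=0$ for some $n$, then $A(g_1)$ is bijective on $\cF$ and on $L_2(J)$.
\item[(ii)] Suppose that every $f=f_n$ has the following properties:
\begin{itemize}
\item[(a)] $\Omega(f)\subset(\beta\lambda,\infty)$;
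\item[(b)] $\Sigma(f)$ has at most $1/(2\beta)$ elements;
\item[(c)] some $s\in\Sigma(f)\cap(0,1]$ with $|r_s|\ge1$ is at distance at least $\beta\lambda$ from the rest of $\Sigma(f)$.
\end{itemize}
Then $A(g_1)$ is injective on $L_2(J)$ and its range is not closed.
\end{itemize}
\end{thm}

\begin{proof}
(i) If $b_n=0$, then $A(g_n)=I-A(f_n)$ is bijective. In Lemma~\ref{l:red}, the operator $I-Y$ is block triangular with respect to the partition of $J$ into $J'$ and $J\setminus J'$. Its diagonal blocks are a copy of $A(\cR g)$ and the identity. Hence bijectivity passes from $A(g_{k+1})$ to $A(g_k)$.

(ii) Let $\omega_n\le\lambda$ be the supremum of the measures of the sets $\{\varphi\ne0\}$ over all $\varphi\in L_2(J)$ with $A(g_n)\varphi=0$. By Lemma~\ref{l:red}, such a $\varphi$ equals $Uh$, where $h$ is supported in $J'$ and is a rescaled element of $\ker A(g_{n+1})$. By (b),
\[
\omega_n\le\#\Sigma(f_n)\,\beta\,\omega_{n+1}\le\omega_{n+1}/2 .
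\]
Thus $\omega_1=0$, that is, $A(g_1)$ is injective.

Now let $\sigma_n=\inf\{\|A(g_n)\varphi\|\colon\|\varphi\|=1\}$. By (a) and \eqref{lam}, a function supported in a sufficiently short interval $(1-\eta,1)$ is annihilated by $V_{-1}$ and by $A(f_n)$. Hence $\sigma_n\le1$. If $h$ is supported in $J'$, then $Uh=h$ on $J'$ by (a), while $Uh=r_sh(\cdot-s)$ on the disjoint interval $s+J'\subset J$ by (c). So $\|Uh\|^2\ge2\|h\|^2$, and Lemma~\ref{l:red} gives $\sigma_n\le\sigma_{n+1}/\sqrt2$. Consequently $\sigma_1=0$. An injective operator which is not bounded below has non-closed range.
\end{proof}

\section{Automata and additive rules}\label{s:aut}

We use a model of computation in which the letter written at time $n$ is read at time $2n$. An \emph{automaton} consists of a finite set $Q$ of states, an initial state $q_1$, a subset $Q_0\subset Q$ of \emph{test states}, an alphabet $\{0,\dots,L\}$, and maps
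\begin{gather*}
\nxt\colon Q\times\{0,\dots,L\}\to Q,\qquad \out\colon Q\times\{0,\dots,L\}\to\{0,\dots,L\},\\
\iota\colon Q\to\{-1,0,1\}.
\end{gather*}
Its run is defined for $n\ge1$ by
\begin{equation}\label{run}
s_{2n-1}=0,\quad s_{2n}=\out(q_n,s_n),\quad q_{n+1}=\nxt(q_n,s_n),\quad h_n=\sum_{k<n}\iota(q_k).
\end{equation}
We say that the automaton \emph{enumerates} the set $\{h_n\colon q_n\in Q_0\}$.

\begin{lem}\label{l:aut}
Every recursively enumerable set $E\subset\Z$ is enumerated by an automaton.
\end{lem}

\begin{proof}
Take a Turing machine which runs forever, lists $E$, and emits signals $+1$, $-1$ and ``test''. For each element $k$ found, it moves the sum of the signals from $0$ to $k$, emits ``test'', and moves the sum back to $0$.

It is classical that a Turing machine can be simulated step by step by a queue (Post) machine, which keeps the tape in a queue and rotates it; see \cite[Chapter 1]{Manna}. So the same signals are emitted by a finite control which starts with a one-letter queue and, at each step, removes the first letter, appends at most two letters, and emits at most one signal. Call its letters $1,\dots,L$.

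The automaton stores the state of this control, and writes the initial letter at time $1$. Whenever it reads a letter $s_n\ne0$, it performs one step of the queue machine. It writes the appended letters at times $n$ and $n+1$, with $0$ in place of a missing letter, and the state $q_{n+1}$ carries the signal, through $\iota$ or $Q_0$. No conflict arises, because $n$ is even and so $s_{n+1}=0$. At all other times the automaton writes $0$ and emits nothing. By \eqref{run}, letters are read in the order in which they were written, so the queue is simulated correctly.
\end{proof}

Fix an automaton enumerating $E$. For $c\in\Z$ put
\begin{equation}\label{theta}
\theta_n=h_n-c\ \text{ if }q_n\in Q_0,\qquad\theta_n=1\ \text{ otherwise}.
\end{equation}
These are integers, and one of them vanishes if and only if $c\in E$.

Let $m$ be a large even integer, and let $u\in(\frac12,\frac23)$ be the root of $u+u^2+\dots+u^m=1$. Then $u^{m+1}-2u+1=0$. With $v=-u$ and $\beta=u^m$ we have
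\begin{equation}\label{beta}
\beta=v^m=2+\frac1v,\qquad \beta<(2/3)^m,\qquad |v+\tfrac12|<\beta.
\end{equation}
The point of this choice is that $\beta$ is exponentially small, and yet each $\beta v^j$, $0\le j\le m$, is a sum of at most three of the numbers $1,v,\dots,v^m$. Namely,
\begin{equation}\label{Lam}
\sum_{j'=0}^m\Lambda_{jj'}v^{j'}=\beta v^j\qquad(0\le j\le m),
\end{equation}
where $\Lambda_{0m}=1$, $\Lambda_{jj}=2$ and $\Lambda_{j,j-1}=1$ for $j\ge1$, and all other entries of the matrix $\Lambda$ are zero. Throughout Sections~\ref{s:aut} and~\ref{s:self}, the constants in $O(\cdot)$ are independent of $m$, $n$ and $c$, and the threshold for ``large $m$'' is independent of $n$ and $c$.

Let $\cX$ be a finite set of \emph{symbols}, and let $*$ be an additional sign. A \emph{rule} $\rho$ consists of an \emph{input} set $X_\rho\subset\cX$, an integer $\nu_\rho$, and an \emph{output} $y_\rho\in\cX\cup\{*\}$. Suppose that at time $n$ each symbol $x$ carries a real \emph{load} $\pi_n(x)$ and an integer \emph{weight} $w_n(x)$. Put
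\[
\pi_n(\rho)=\frac1\beta\Big(\sum_{x\in X_\rho}\pi_n(x)-\nu_\rho\Big),\qquad w_n(\rho)=\prod_{x\in X_\rho}w_n(x).
\]
The rule $\rho$ is \emph{active} at time $n$ if $w_n(\rho)\ne0$ and $|\beta\pi_n(\rho)|<1/2$.

\begin{lem}\label{l:rules}
Let $K$ be independent of $m$, and let $p_0,\dots,p_K\in\Q(v)$ be $O(1)$. For large even $m$ there are $O(m)$ symbols, among them a distinguished symbol $\mathsf R$, and $O(m)$ rules, together with loads and weights for all $n\ge1$, with the following properties.
\begin{itemize}
\item[(i)] The sets $X_\rho$ are pairwise distinct and have ten elements each, and $|\nu_\rho|\le L$.
\item[(ii)] Each load lies in $\Q(v)$ and is within $O(\beta)$ of an integer in $[-L,L]$.
\item[(iii)] $w_n(\mathsf R)=h_n-c$. The symbols, the rules, the loads and the weights of the other symbols do not depend on $c$.
\item[(iv)] For every $n$ and $y$, summation over the rules active at time $n$ with $y_\rho=y$ gives
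\[
\sum_\rho w_n(\rho)e_{\pi_n(\rho)}=
\begin{cases}
w_{n+1}(y)\,e_{\pi_{n+1}(y)}&\text{if }y\in\cX,\\
\theta_ne_{p_0}+e_{p_1}+\dots+e_{p_K}&\text{if }y=*.
\end{cases}
\]
\end{itemize}
\end{lem}

\begin{proof}
We write a rule as $X_\rho\to y_\rho$, with $\nu_\rho=0$ unless stated otherwise. At first we allow input sets with one to nine elements, not necessarily distinct.

\emph{Constants.} For $0\le k\le K$, $0\le j\le m$, $1\le i\le9$, introduce a symbol $\mathsf C_{k,j,i}$ of weight $1$ and load $\beta p_kv^j$, and the rule
\[
\{\mathsf C_{k,j',i'}\colon 0\le j'\le m,\ 1\le i'\le\Lambda_{jj'}\}\to\mathsf C_{k,j,i}.
\]
This rule is always active, and by \eqref{Lam} it reproduces the load.

\emph{Writing.} For integers $|s|\le L$ and the same $j,i$, introduce $\mathsf B_{s,j,i}$ of weight $1$ and load $s\beta^nv^j$ at time $n$, and the rule
\[
\{\mathsf B_{s,j',i'}\colon 0\le j'\le m,\ 1\le i'\le(\Lambda^2)_{jj'}\}\to\mathsf B_{s,j,i}.
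\]
The row sums of $\Lambda^2$ are at most $9$. The rule is always active, and it produces the load $\beta^{-1}\beta^2s\beta^nv^j=s\beta^{n+1}v^j$.

\emph{Tape and state.} Let $t_n=\sum_{k=n}^{2n-1}s_k\beta^{k-n}$. Then
\begin{equation}\label{tape}
t_n=s_n+O(\beta),\qquad \beta t_{n+1}=t_n-s_n+s_{2n}\beta^n .
\end{equation}
For $q\in Q$ introduce two symbols $\mathsf H_q^\pm$ with loads $\pm t_n$. Their weight is $1$ if $q=q_n$ and $0$ otherwise. For all $q$, all $s\in\{0,\dots,L\}$ and both signs take the rule
\[
\{\mathsf H^\pm_q,\ \mathsf B_{\pm\out(q,s),0,1}\}\to\mathsf H^\pm_{\nxt(q,s)},\qquad\nu_\rho=\pm s.
\]
By \eqref{tape}, it is active exactly when $q=q_n$ and $s=s_n$, and then it produces the load $\pm t_{n+1}$. Note that the loads of $\mathsf H_q^+$ and $\mathsf H_q^-$ cancel, so this pair can be used to detect the state alone.

\emph{Counter.} Introduce $\mathsf R$ and $\mathsf N$, with load $0$ and weights $h_n-c$ and $-1$ respectively. Take the rules $\{\mathsf N\}\to\mathsf N$, $\{\mathsf R\}\to\mathsf R$, and
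\[
\{\mathsf H_q^+,\mathsf H_q^-\}\to\mathsf R\ \text{ if }\iota(q)=1,\qquad
\{\mathsf H_q^+,\mathsf H_q^-,\mathsf N\}\to\mathsf R\ \text{ if }\iota(q)=-1.
\]
All of them produce the load $0$. The weights of the active rules with output $\mathsf R$ add up to $h_n-c+\iota(q_n)=h_{n+1}-c$.

\emph{Output.} Take the rules $\{\mathsf C_{k,0,1}\}\to*$ for $1\le k\le K$, and
\[
\{\mathsf H_q^+,\mathsf H_q^-,\mathsf C_{0,0,1}\}\to*\ \text{ if }q\notin Q_0,\qquad
\{\mathsf H_q^+,\mathsf H_q^-,\mathsf C_{0,0,1},\mathsf R\}\to*\ \text{ if }q\in Q_0.
\]
They produce the loads $p_1,\dots,p_K$ with weight $1$, and $p_0$ with weight $\theta_n$.

\emph{Padding.} Let $N=O(m)$ be the number of rules listed so far. Add $10N$ blank symbols of weight $1$ and load $0$. Enlarge each input set to ten elements, using different blanks for different rules. Finally, make each blank the output of one new rule whose input consists of ten blanks. These inputs can be chosen distinct because $\binom{10N}{10}\ge10N$. Now (i)--(iv) all hold.
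\end{proof}

\section{A class of matrices with a self-reproducing spectrum}\label{s:self}

We keep the notation of Section~\ref{s:aut} and define $\lambda$ by \eqref{lam}. The transformation $\cR$ selects the sums of exponents which are very close to $1$, and magnifies their deviations from $1$. Accordingly, each symbol will be represented by an exponent. Each rule will be represented by an exponent too, its \emph{key}, which complements the exponents of the inputs to approximately $1$. The keys must themselves reappear after $\cR$ is applied. To achieve this we give them periodic expansions in powers of $v$. A key is then regenerated from itself, its shift and one digit, and the digits are supplied by the rules with output $*$.

Set
\[
\ell=2\lceil\sqrt m\,\rceil,\qquad\Delta=(2^\ell-1)/3.
\]
Then $\Delta$ is an integer, $(-2)^\ell\equiv1\pmod\Delta$, and $\Delta\beta\to0$ as $m\to\infty$. The first lemma will exclude unwanted relations.

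\begin{lem}\label{l:gen}
For the rules of Lemma~\ref{l:rules} and large $m$, there are residues $z_x\in\Z/\Delta\Z$, $x\in\cX$, with the following properties, where $z(X)=\sum_{x\in X}z_x$ and the indices $j,j_i$ lie in $\Z/\ell\Z$.
\begin{itemize}
\item[(i)] If $X$ is a multiset of ten symbols and $z(X)=(-2)^jz(X_\rho)$, then $j=0$ and $X=X_\rho$.
\item[(ii)] If $\sum_{i=1}^3(-2)^{j_i}z(X_{\rho_i})=0$, then $\rho_1=\rho_2=\rho_3$ and $(j_1,j_2,j_3)$ is a permutation of a triple $(j,j,j+1)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose the $z_x$ independently and uniformly at random. An integer linear form in the $z_x$ having a coefficient $a\ne0$ vanishes modulo $\Delta$ with probability at most $\gcd(a,\Delta)/\Delta\le|a|/\Delta$.

In (i), write $j\equiv i'-i\pmod\ell$ with $0\le i,i'\le\ell/2$. The relation becomes
\[
(-2)^iz(X)-(-2)^{i'}z(X_\rho)=0,
\]
and its left hand side is an integer linear form with coefficients $O(2^{\ell/2})$. If all these coefficients are zero, then so is their sum $10((-2)^i-(-2)^{i'})$. In that case $i=i'$, so $j=0$ and $X=X_\rho$.

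In (ii), the three indices lie on an arc of $\Z/\ell\Z$ of length at most $2\ell/3$. After renumbering and multiplying by a power of $-2$, we may assume that $0=j_1\le j_2\le j_3\le2\ell/3$. The form then has coefficients $O(2^{2\ell/3})$. If all of them are zero, summation gives $1+(-2)^{j_2}+(-2)^{j_3}=0$, whence $j_2=0$ and $j_3=1$. The indicator functions then satisfy $1_{X_{\rho_1}}+1_{X_{\rho_2}}=2\cdot1_{X_{\rho_3}}$. So the three sets coincide, and hence so do the three rules.

Thus each forbidden relation has probability $O(2^{-\ell/3})$. The number of these relations is bounded by a polynomial in $m$, while $\ell\ge2\sqrt m$. For large $m$, with positive probability none of them holds.
\end{proof}

For an $\ell$-periodic integer sequence $\xi=(\xi_j)_{j\ge0}$, put $(S\xi)_j=\xi_{j+1}$ and
\[
\val\xi=(1-v)\sum_{j\ge0}\xi_jv^j\in\Q(v),\qquad[\xi]=\sum_{j=0}^{\ell-1}\xi_j(-2)^{\ell-1-j}\in\Z.
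\]
The constant sequence $\mathbf 1$ has $\val{\mathbf 1}=1$ and $[\mathbf 1]=-\Delta$. From $\val\xi=(1-v)\xi_0+v\val{S\xi}$ and \eqref{beta} we get
\begin{equation}\label{shift}
\beta\val\xi=2\val\xi+\val{S\xi}+(\beta-3)\xi_0 .
\end{equation}
Moreover, $[S\xi]\equiv-2[\xi]\pmod\Delta$, and
\begin{equation}\label{approx}
|\val\xi|\le5\max_j|\xi_j|,\qquad\val\xi=-[\xi]/\Delta+O(\beta\max_j|\xi_j|).
\end{equation}
Indeed, $-[\xi]/\Delta$ is the value at $v=-1/2$ of the series defining $\val\xi$, and the derivative of this series is $O(\max|\xi_j|)$ on $[-\frac23,-\frac12]$.

Now define
\[
\varepsilon=\frac{10^{-7}}{L+10},\qquad\alpha_0=0.0749,\qquad\kappa_0=1-(10-\beta)\alpha_0,\qquad\delta_0=1-(3-\beta)\kappa_0,
\]
and introduce the \emph{digits}
\[
\delta(d)=\delta_0+\varepsilon(\beta-3)d,\qquad d\in\Z,\quad|d|\le L+10.
\]
Let $K=2L+21$. Define $p_0,\dots,p_K$ by requiring that $\alpha_0+\varepsilon p_0=-1$ and that the numbers $\alpha_0+\varepsilon p_k$, $1\le k\le K$, run through the digits. The $p_k$ lie in $\Q(v)$ and are $O(1)$. Apply Lemma~\ref{l:rules} to them, and then Lemma~\ref{l:gen}.

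As $\xi$ runs through the $\ell$-periodic sequences of zeros and ones with $\xi_0=0$, the number $[\xi]$ runs through $2^{\ell-1}\ge\Delta$ consecutive integers. So for each $x\in\cX$ there is such a sequence $\xi^x$ with $[\xi^x]\equiv z_x\pmod\Delta$. Put also $\xi^*=0$. To a rule $\rho$ with output $y$ assign the sequence
\[
\eta^\rho=2\xi^y+S\xi^y-\sum_{x\in X_\rho}\xi^x-\nu_\rho\mathbf 1 .
\]
Its entries do not exceed $L+10$ in absolute value, and
\begin{equation}\label{res}
[S^j\eta^\rho]\equiv-(-2)^jz(X_\rho)\pmod\Delta .
\end{equation}
The exponent of $x\in\cX\cup\{*\}$ with load $\pi$, and the keys, are
\[
\alpha(x,\pi)=\alpha_0+\varepsilon(\val{\xi^x}+\pi),\qquad\kappa(\rho,j)=\kappa_0+\varepsilon\val{S^j\eta^\rho}\quad(j\in\Z/\ell\Z).
\]
We have $10\alpha_0+\kappa_0=1+\beta\alpha_0$ and $3\kappa_0+\delta_0=1+\beta\kappa_0$. Applying \eqref{shift} to $\xi^{y_\rho}$ and to $S^j\eta^\rho$, we therefore obtain the exact identities
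\begin{align}
\sum_{x\in X_\rho}\alpha(x,\pi_n(x))+\kappa(\rho,0)&=1+\beta\,\alpha(y_\rho,\pi_n(\rho)),\label{id1}\\
2\kappa(\rho,j)+\kappa(\rho,j+1)+\delta(\eta^\rho_j)&=1+\beta\,\kappa(\rho,j).\label{id2}
\end{align}
Finally, let
\begin{equation}\label{F}
F_n=\sum_{x\in\cX}w_n(x)e_{\alpha(x,\pi_n(x))}+\sum_{|d|\le L+10}e_{\delta(d)},\qquad\Phi=\sum_{\rho,j}e_{\kappa(\rho,j)}.
\end{equation}
By \eqref{approx} and Lemma~\ref{l:rules}(ii), for large $m$ the exponents of the symbol, key and digit terms in \eqref{F} are within $10^{-6}$ of
\begin{equation}\label{nom}
0.0749,\qquad0.2510,\qquad0.2470,
\end{equation}
respectively.

\begin{thm}\label{th:step}
Let $m$ be even and sufficiently large. Then for all $n\ge1$, $c\in\Z$ and $a,a',b\in\C$,
\begin{multline*}
\cR(1-be_{-1}-aF_n-a'\Phi)\\
=1-11!\,b\,a^{10}a'\,(\theta_ne_{-1}+F_{n+1})-12\,b\,a(a')^3\,\Phi.
\end{multline*}
\end{thm}

\begin{proof}
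Regard $f=aF_n+a'\Phi$ as a sum of terms labelled by the symbols, the pairs $(\rho,j)$ and the digits. Then $1+f+f^2+\cdots$ is the sum, over all finite words in these labels, of the products of the corresponding terms. We have to find all words with a non-zero coefficient whose exponent $s$ satisfies $|s-1|<\beta\lambda$.

We may assume that $\beta\lambda<10^{-5}$. By \eqref{nom}, a word with $s<\lambda$ has at most $13$ letters. If it contains $n_1$ symbols, $n_2$ keys and $n_3$ digits, then
\begin{equation}\label{near}
|s-10^{-4}(749n_1+2510n_2+2470n_3)|\le13\cdot10^{-6}.
\end{equation}
Hence $|s-1|<\beta\lambda$ forces $749n_1+2510n_2+2470n_3=10000$. Then $n_1$ is divisible by $10$, and the only solutions are $(10,1,0)$ and $(0,3,1)$.

\emph{Ten symbols and one key.} Let $X$ be the multiset of the symbols, and let the key be $\kappa(\rho,j)$. Then
\[
\frac{s-1-\beta\alpha_0}{\varepsilon}=\sum_{x\in X}\big(\val{\xi^x}+\pi_n(x)\big)+\val{S^j\eta^\rho}.
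\]
The left hand side is $O(\beta)$. By \eqref{approx} and Lemma~\ref{l:rules}(ii), the number
\[
\frac1\Delta\Big(\sum_{x\in X}[\xi^x]+[S^j\eta^\rho]\Big)
\]
is within $O(\beta)$ of an integer. Since $\Delta\beta\to0$, it is an integer. By \eqref{res} this means that $z(X)=(-2)^jz(X_\rho)$, and Lemma~\ref{l:gen}(i) yields $j=0$ and $X=X_\rho$.

Now \eqref{id1} shows that $(s-1)/\beta=\alpha(y_\rho,\pi_n(\rho))$, so that $\pi_n(\rho)=O(1)$. The coefficient of the word is $a^{10}a'w_n(\rho)$, and hence $\rho$ is active. The eleven labels are distinct and can be ordered in $11!$ ways. Thus the words of this type contribute to the sum in \eqref{R} the part of
\[
11!\,a^{10}a'\sum_{\rho\text{ active}}w_n(\rho)\,e_{\alpha(y_\rho,\pi_n(\rho))}
\]
with exponents in $(-\lambda,\lambda)$. By Lemma~\ref{l:rules}(iv) and the choice of the $p_k$, the last sum equals $\theta_ne_{-1}+F_{n+1}$. Its whole spectrum lies in $(-\lambda,\lambda)$.

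\emph{Three keys and one digit.} In this case
\[
\frac{s-1-\beta\kappa_0}{\varepsilon}=\sum_{i=1}^3\val{S^{j_i}\eta^{\rho_i}}+(\beta-3)d .
\]
The same argument gives $\sum_i(-2)^{j_i}z(X_{\rho_i})=0$. By Lemma~\ref{l:gen}(ii), the labels of the keys are $(\rho,j)$, $(\rho,j)$, $(\rho,j+1)$ for some $\rho$ and $j$. By \eqref{id2},
\[
s-1=\beta\kappa(\rho,j)+\varepsilon(\beta-3)(d-\eta_j^\rho).
\]
For large $m$, this is less than $\beta\lambda$ in absolute value if and only if $d=\eta^\rho_j$. The four labels can be ordered in $12$ ways, so these words contribute $12\,a(a')^3\Phi$.
\end{proof}

We can now prove that every recursively enumerable set is a factorability set.

\begin{thm}\label{th:main}
Let $E\subset\Z$ be recursively enumerable, and let $\lambda_0>1$. There exist algebraic numbers $\lambda\in(1,\lambda_0)$ and $\gamma\in(0,1)$, and a polynomial $f_0$ with integer coefficients and algebraic exponents in $(0,1)$, such that the matrix \eqref{tri} with
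\begin{equation}\label{pencil}
g=1-e_{-1}-f_0+ce_\gamma,\qquad c\in\Z,
\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] If $c\in E$, then $G$ admits a canonical $APP$ factorization. In particular, $T_G$ is invertible.
\item[(ii)] If $c\notin E$, then $G$ admits no $AP$ factorization, and the range of $T_G$ is not closed.
\end{itemize}
\end{thm}

\begin{proof}
Take an automaton enumerating $E$ and a large even $m$, so that in particular $\lambda<\lambda_0$. Let $\gamma=\alpha(\mathsf R,\pi_1(\mathsf R))$. Since $h_1=0$, Lemma~\ref{l:rules}(iii) shows that $F_1+\Phi=f_0-ce_\gamma$, where $f_0$ has integer coefficients and does not depend on $c$. All the exponents, as well as $\lambda$, lie in $\Q(v)$.

For later use we include a parameter $t\in\C$ and start from
\[
g_1=1-t(e_{-1}+F_1+\Phi),
\]
so that \eqref{pencil} is the case $t=1$. By Theorem~\ref{th:step}, the iterates $g_{n+1}=\cR g_n$ are $g_n=1-b_ne_{-1}-f_n$ with $f_n=a_nF_n+a_n'\Phi$, where $a_1=a_1'=b_1=t$ and
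\[
a_{n+1}=11!\,b_na_n^{10}a_n',\qquad a'_{n+1}=12\,b_na_n(a_n')^3,\qquad b_{n+1}=\theta_na_{n+1}.
\]

If $c\in E$, then some $\theta_n$ is zero, and so is $b_{n+1}$. By Theorem~\ref{th:dich}(i), $A(g_1)$ is bijective on $\cF$ and on $L_2(J)$ for every $t$. Lemma~\ref{l:link}(i) gives (i).

Let $c\notin E$ and $|t|\ge1$. All $\theta_n$ are non-zero integers, so $|a_n|,|a_n'|,|b_n|\ge1$ for all $n$. We check the conditions of Theorem~\ref{th:dich}(ii). Condition (a) follows from \eqref{nom}. The polynomial $f_n$ has $O(m\ell)$ terms, and each element of $\Sigma(f_n)$ is a sum of at most $13$ exponents. Hence $\#\Sigma(f_n)=O((m\ell)^{13})$, and (b) follows from \eqref{beta}.

For (c) take $s=\delta(0)$. By \eqref{near}, a word whose exponent is within $\beta\lambda$ of $s$ satisfies $749n_1+2510n_2+2470n_3=2470$, so it consists of a single digit. Distinct digits are at least $2\varepsilon>\beta\lambda$ apart. Thus $s$ is separated from the rest of $\Sigma(f_n)$ as required, and $r_s=a_n$.

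Therefore the range of $A(g_1)$ in $L_2(J)$ is not closed, and Lemma~\ref{l:link}(ii) gives (ii).
\end{proof}

\begin{rmk}\label{r:gap}
The entry \eqref{pencil} has the form $a_-e_{-1}+a_+$ with constant $a_-$ and $a_+\in APP^+$. Its spectrum misses the interval $(-1,0)$, whose length $(1-\beta)\lambda$ is an arbitrarily large fraction of $\lambda$. If a polynomial $g$ has a spectral gap of length at least $\lambda$ containing or adjacent to zero, then \eqref{tri} is always factorable; see \cite[Chapter 14]{BKS} and \cite[Section 5]{CDKS}. So $\lambda$ is the exact threshold at which the length of such a gap alone makes the problem decidable.
\end{rmk}

\section{Polynomial solutions and the corona condition}\label{s:cor}

In this section $G$ is an arbitrary matrix \eqref{tri}. Since $\det G=1$, its partial indices, if they exist, are $-\mu$ and $\mu$ for some $\mu\ge0$. We use the following known facts.

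\begin{itemize}
\item[(F1)] For a matrix function with entries in $APW$, invertibility of the Toeplitz operator, canonical $AP$ factorability and canonical $APW$ factorability are equivalent. The canonical factors are unique up to a common constant right multiple. See \cite{BKS} and \cite[Sections 2, 3]{CDKS}.
\item[(F2)] Let \eqref{fac} be an $AP$ factorization with $D=\diag[e_{-\mu},e_\mu]$, $\mu>0$, and let $\psi_+$ be the first column of $G_+$. The vectors $\phi\in(AP^+)^2$ with $G\phi\in(AP^-)^2$ are exactly the products $h\psi_+$ with $h\in AP$ and $\Omega(h)\subset[0,\mu]$ \cite[Corollary 3.4]{CDKS}.
\item[(F3)] A vector $\psi_\pm\in(APW^\pm)^2$ satisfies the \emph{corona condition}, that is, is bounded away from zero in the respective half plane, if and only if $h_\pm^T\psi_\pm=1$ for some $h_\pm\in(APW^\pm)^2$ \cite[Chapter 12]{BKS}. If both $\psi_\pm$ satisfy this condition and $e_\mu G\psi_+=\psi_-$ with $\mu\ge0$, then $G$ admits an $APW$ factorization with partial indices $\pm\mu$ \cite[Theorem 3.8]{CDKS}.
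\end{itemize}

We first show that for $\mu>0$ it is enough to look for polynomial $\psi_\pm$ in (F3). The proof compares the volume of a box with the size of its boundary. This idea has been used to produce finitely supported solutions in other settings \cite{Elek,KLS}.

\begin{thm}\label{th:poly}
Let $\Gamma$ be a finitely generated dense subgroup of $\R$ containing $\lambda$ and $\Omega(g)$. If $G$ admits an $AP$ factorization with $D=\diag[e_{-\mu},e_\mu]$, $\mu>0$, then $\mu\in\Gamma$, and the first columns $\psi_\pm$ of $G_\pm$ are polynomials with spectra in $\Gamma$.
\end{thm}

\begin{proof}
Call the vectors $\phi$ described in (F2) \emph{solutions}. Their spectra lie in $I_0=[0,\max\Omega(G^{-1})]$. Choose a basis $\gamma_0,\dots,\gamma_d$ of $\Gamma$ with $\gamma_0>0$; here $d\ge1$. For $\gamma=\sum n_i\gamma_i$ put $\|\gamma\|=\max_{i\ge1}|n_i|$. For a bounded interval $I$, let $\Gamma_N(I)=\{\gamma\in\Gamma\cap I\colon\|\gamma\|\le N\}$. By Weyl's equidistribution theorem,
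\begin{equation}\label{weyl}
\#\Gamma_N(I)=\big(|I|/\gamma_0+o(1)\big)(2N)^d,\qquad N\to\infty.
\end{equation}
Let $W_N$ be the space of solutions with spectrum in the finite set $\Gamma_N(I_0)$. We estimate its dimension from both sides.

Let $Z_N$ be the span of the solutions $e_\gamma\psi_+$, $\gamma\in\Gamma_N([0,\mu])$, and let $\Pi$ delete all terms with exponents outside $\Gamma_N(I_0)$. Since $M(G_+)$ is invertible, $M(\psi_+)\ne0$. Looking at the lowest exponent, we see that the vectors $\Pi(e_\gamma\psi_+)$ are linearly independent.

Let $k=\max\{\|\gamma\|\colon\gamma\in\Omega(G)\}$. Require of $\phi\in Z_N$ that $\widehat\phi$ vanish on $\Gamma_N(I_0)\setminus\Gamma_{N-2k}(I_0)$. By \eqref{weyl}, these are $o(N^d)$ linear conditions. For such $\phi$, the coefficient of $G\,\Pi\phi$ at $\gamma\in\Gamma$ equals that of $G\phi$ if $\|\gamma\|\le N-k$, and is zero otherwise. Hence $\Pi\phi\in W_N$, and
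\begin{equation}\label{lower}
\dim W_N\ge\big(\mu/\gamma_0+o(1)\big)(2N)^d.
\end{equation}

The polynomials with spectrum in $\Gamma$ form a ring $\C[\Gamma]$ of Laurent polynomials, which has unique factorization. Take a non-zero element of some $W_N$, divide it by the greatest common divisor of its entries, and multiply it by a suitable exponential. This gives $\chi\in\C[\Gamma]^2$ with coprime entries and $\min\Omega(\chi)=0$. By (F2), any two solutions have zero determinant. Therefore, for every $N$, each element of $W_N$ equals $p\chi$ with $p\in\C[\Gamma]$.

Put $\mu'=-\max\Omega(G\chi)\in\Gamma$. Extreme exponents add under multiplication, so a non-zero $p\chi$ is a solution if and only if $\Omega(p)\subset[0,\mu']$. The lowest term of a non-zero $\phi\in W_N$ is thus a multiple of $e_\gamma M(\chi)$ with $\gamma\in\Gamma_N([0,\mu'])$. Hence $\phi$ is determined by the inner products of $\widehat\phi(\gamma)$ with $M(\chi)$ for these $\gamma$, and $\dim W_N\le\#\Gamma_N([0,\mu'])$. By \eqref{weyl} and \eqref{lower}, $\mu'\ge\mu$.

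Both $\chi$ and $e_{\mu'}\chi$ are solutions. So $\chi=h\psi_+$, where both $\Omega(h)$ and $\Omega(h)+\mu'$ lie in $[0,\mu]$. It follows that $\mu'=\mu$ and that $h$ is a non-zero constant. Finally, $\psi_-=e_\mu G\psi_+$.
\end{proof}

Denote by $\cA^\pm$ the set of polynomials in $APP^\pm$ with algebraic exponents and coefficients. The norm $\|\cdot\|_W$ of a matrix is the sum of the norms of its entries.

\begin{thm}\label{th:cert}
A matrix \eqref{tri} with algebraic data is $AP$ factorable if and only if one of the following holds.
\begin{itemize}
\item[(i)] There are $X_\pm,Y_\pm\in(\cA^\pm)^{2\times2}$ such that
\[
\|X_\pm Y_\pm-I\|_W<1,\qquad\|X_-GX_+-I\|_W<1.
\]
\item[(ii)] There are an algebraic $\mu>0$ and $\psi_\pm,h_\pm\in(\cA^\pm)^2$ such that
\[
e_\mu G\psi_+=\psi_-,\qquad\|h_\pm^T\psi_\pm-1\|_W<1.
\]
\end{itemize}
The partial indices are zero in case \textup{(i)} and $\pm\mu$ in case \textup{(ii)}. Consequently, there is an algorithm which halts exactly on the factorable matrices, and then returns their partial indices.
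\end{thm}

\begin{proof}
\emph{Sufficiency.} In case (i), the matrices $X_\pm$ are invertible over $APW^\pm$, and $T_{X_-}T_GT_{X_+}=T_{X_-GX_+}$ is at distance less than $1$ from the identity. Hence $T_G$ is invertible and (F1) applies. In case (ii), $h_\pm^T\psi_\pm$ is invertible in $APW^\pm$, and (F3) applies.

\emph{Necessity.} Choose $\Gamma$ as in Theorem~\ref{th:poly}, consisting of algebraic numbers. If the factorization is canonical, then by (F1) its factors are in $APW$. For every character $\zeta$ of the discrete group $\R$ which is trivial on $\Gamma$, the automorphism $e_\gamma\mapsto\zeta(\gamma)e_\gamma$ of $APW$ fixes $G$ and preserves spectra and mean values. By the uniqueness in (F1), it fixes $G_\pm$. So $G_\pm$ and their inverses have spectra in $\Gamma$. Close enough approximations $X_+,Y_+,X_-,Y_-$ of $G_+,G_+^{-1},G_-^{-1},G_-$ then satisfy (i).

If $\mu>0$, take $\psi_\pm$ from Theorem~\ref{th:poly}. Consider the vectors $\phi$ with $\Omega(\phi)\subset\Omega(\psi_+)$ and $e_\mu G\phi\in(AP^-)^2$. By (F2), applied to $\phi$ and $e_\mu\phi$, these are just the constant multiples of $\psi_+$. They are also the solutions of a finite linear system with algebraic coefficients. So after multiplication by a constant, $\psi_\pm\in(\cA^\pm)^2$.

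Being columns of invertible matrices over $AP^\pm$, the vectors $\psi_\pm$ satisfy the corona condition. Take $h_\pm$ as in (F3). Deleting the terms of $h_\pm$ with exponents outside $\Gamma$ preserves the equality $h_\pm^T\psi_\pm=1$, and approximation then gives (ii).

The candidates in (i) and (ii) can be listed one by one, and each is checked by an exact computation with algebraic numbers. This is the required algorithm.
\end{proof}

\section{Applications to the factorability problem}\label{s:appl}

Theorems~\ref{th:main} and~\ref{th:cert} together describe all possible factorability sets of pencils.

\begin{thm}\label{th:class}
For a set $E\subset\Z$ the following are equivalent:
\begin{itemize}
\item[(i)] $E$ is recursively enumerable;
\item[(ii)] there are an algebraic $\lambda>0$ and polynomials $g_0,g_1$ with algebraic exponents and coefficients, such that $E$ is the set of integers $c$ for which \eqref{tri} with $g=g_0+cg_1$ is $AP$ factorable.
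\end{itemize}
In \textup{(ii)} one may take $g_1=e_\gamma$, and $g_0$ with integer coefficients.
\end{thm}

\begin{proof}
Theorem~\ref{th:main} shows that (i) implies (ii) in the stated form. For the converse, run the algorithm of Theorem~\ref{th:cert} in parallel for all $c\in\Z$.
\end{proof}

Now take for $E$ the set of codes of the Turing machines which halt. Fix the corresponding pencil \eqref{pencil}, and denote its matrices by $G_c$.

\begin{cor}\label{c:undec}
None of the following properties can be decided by an algorithm with input $c\in\Z$:
\begin{itemize}
\item[(i)] $G_c$ admits an $AP$, an $APW$, or an $APP$ factorization;
\item[(ii)] $G_c$ admits a canonical factorization of any of these types;
\item[(iii)] $T_{G_c}$ is invertible, Fredholm, semi-Fredholm, or has closed range.
\end{itemize}
If ZFC is consistent, there are infinitely many $c$ such that $G_c$ is not $AP$ factorable, but this cannot be proved in ZFC.
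\end{cor}

\begin{proof}
By Theorem~\ref{th:main}, each of the listed properties is equivalent to $c\in E$. For $c\in E$, factorability is provable in ZFC by exhibiting the polynomial factors, which have algebraic data by the proofs of Lemma~\ref{l:link}(i) and Theorem~\ref{th:dich}(i). So, if ZFC is consistent, the integers $c$ for which it proves non-factorability form a recursively enumerable subset of $\Z\setminus E$. Since $\Z\setminus E$ is not recursively enumerable, this subset misses infinitely many of its elements.
\end{proof}

The same construction shows that the spectrum of a scalar difference operator on a finite interval cannot be computed even approximately.

\begin{cor}\label{c:spec}
In the setting of Theorem~\ref{th:main}, the spectrum of the operator $A(e_{-1}+f_0-ce_\gamma)$ on $L_2(0,\lambda)$ equals $\{0\}$ if $c\in E$, and contains the closed unit disk if $c\in\Z\setminus E$.
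\end{cor}

\begin{proof}
Call this operator $B$. It was shown in the proof of Theorem~\ref{th:main} that $I-tB$ is invertible for all $t\in\C$ if $c\in E$, and for no $t$ with $|t|\ge1$ otherwise.
\end{proof}

\begin{rmk}
The number of terms in \eqref{pencil} and the degree of the field $\Q(v)$ are fixed once $E$ is fixed, but they are large. Our results do not exclude constructive criteria for polynomials with few terms, or with exponents in a group of small rank. We do not know the least number of terms, or the least rank, for which undecidability occurs.
\end{rmk}

\end{document}
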